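\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfI}{\mathsf I}
\newcommand{\sfC}{\mathsf C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pperc}{p_{\mathrm{perc}}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Phase diagram of the contact process on the interchange process]{Immunity and the phase diagram of the contact process on the interchange process}
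\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles of density $p$ move on $\ZZ^d$ by interchange dynamics with rate $\sfv$, infect their neighbours at rate $\lambda$ and recover at rate $1$. Hil\'ario, Ungaretti, Valesin and Vares found the limit of the critical rate $\lambda_c(\sfv,p)$ as $\sfv\to\infty$, and asked whether the population can be immune, that is, whether $\lambda_c$ can be infinite. We show that it can, at every speed and in every dimension. The immune region is bounded by a continuous curve, which is the critical curve of the process with instantaneous transmission. More generally, the critical density is continuous in $(\lambda,\sfv)$, up to and including $\lambda=\infty$. As $\sfv\to0$, for all but countably many densities below the percolation threshold, either the population becomes immune or $\lambda_c$ is of exact order $\sfv^{-1/k}$ for an integer $k$. The proofs rest on finite-size criteria for survival and extinction that are uniform in the transmission mechanism, and on a Poincar\'e inequality for particle trajectories that replaces the FKG inequality.
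\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model}
Each site of $\ZZ^d$, $d\ge1$, is vacant or holds one particle, which is healthy or infected. The \emph{interchange-and-contact process} of \cite{HUVV25} has three kinds of transitions:
\begin{itemize}
\item the contents of the two endpoints of an edge are exchanged at rate $\sfv$;
\item an infected particle recovers at rate $1$;
\item an infected particle infects each neighbouring particle at rate $\lambda$.
\end{itemize}
At time $0$ the origin holds an infected particle, and every other site independently holds a healthy one with probability $p\in(0,1)$. Let
\begin{align*}
\lambda_c(\sfv,p)&:=\inf\{\lambda:\text{the infection survives with positive probability}\},\\
p_c(\lambda,\sfv)&:=\inf\{p:\text{the infection survives with positive probability}\},
\end{align*}
where the infimum of the empty set is $\infty$ in the first line and $1$ in the second. The population is \emph{immune} if $\lambda_c(\sfv,p)=\infty$. A \emph{cluster} is a connected component of occupied sites. We write $\pperc$ for the threshold of site percolation on $\ZZ^d$, so $\pperc=1$ when $d=1$.

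\subsection{Background}
Extending a theorem of Durrett and Neuhauser \cite{DN} for the fully occupied lattice, Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV25} proved that
\begin{equation}\label{eq:fast}
\lim_{\sfv\to\infty}\lambda_c(\sfv,p)=\frac1{2dp}.
\end{equation}
They left the rest of the phase diagram open, and singled out the question of whether immunity occurs.

The question comes from the contact process on dynamical percolation. For that model, Linker and Remenik \cite{LR} found an immune region. The critical rate diverges in the slow limit below the percolation threshold \cite{LR,HUVV22}, and Deshayes and Marchand \cite{DM} showed that the immune region stays strictly below that threshold. These works use that edges evolve independently and forget their past exponentially fast. The interchange process conserves particles, and its correlations decay only polynomially in time.

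\subsection{Main results}
Two auxiliary processes appear in the statements. In both, an infected particle immediately infects its whole cluster.
\begin{itemize}
\item In the \emph{instantaneous process}, a particle recovers at rate $1$ while it is isolated, and never otherwise. Its critical density is $p_*(\sfv)$.
\item In the \emph{$k$-cluster process}, $k\ge1$, clusters with at most $k$ particles are cured at once, and larger clusters are never cured. Its critical density $p_k$ does not depend on $\sfv$.
\end{itemize}
Formal definitions are given in Section~\ref{ss:rules}. All results hold in every dimension.

\begin{theorem}[Immunity]\label{thm:imm}
For every $\sfv>0$ we have $0<p_*(\sfv)\le\pperc$, and
\[
\lambda_c(\sfv,p)=\infty\quad\text{if }p<p_*(\sfv),\qquad \lambda_c(\sfv,p)<\infty\quad\text{if }p>p_*(\sfv).
\]
The function $p_*$ is continuous and non-increasing. It tends to $p_1$ as $\sfv\to0$ and to $0$ as $\sfv\to\infty$.
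\end{theorem}

\begin{theorem}[The critical surface]\label{thm:cont}
With $p_c(\infty,\sfv):=p_*(\sfv)$, the function $p_c$ is continuous on $(0,\infty]\times(0,\infty)$.
\end{theorem}

\begin{theorem}[Slow interchange]\label{thm:slow}
We have $0<p_1\le p_2\le\dots\le\pperc$ and $p_k\to\pperc$. For every $k\ge1$ and $p\in(0,1)$ there are $c,C>0$ such that, for all small $\sfv$,
\[
\lambda_c(\sfv,p)\le C\sfv^{-1/k}\quad\text{if }p>p_k,\qquad \lambda_c(\sfv,p)\ge c\,\sfv^{-1/k}\quad\text{if }p<p_{k+1}.
\]
If $d=1$, then $p_k<1$ for every $k$.
\end{theorem}

Thus, outside a countable set of densities, $\log\lambda_c(\sfv,p)/\log(1/\sfv)$ converges as $\sfv\to0$, and the limit is one of $\infty,1,\frac12,\frac13,\dots,0$. In dimension one, infinitely many of these values occur, each on an interval of densities.

Some questions remain open. We expect that $p_k<p_{k+1}$ for all $k$ and $d$, but we do not prove it. For $d\ge2$ we do not prove the weaker inequality $p_k<\pperc$ either, which would be the analogue of \cite{DM}. We say nothing about the thresholds themselves.

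\subsection{Motivation and related works}
Infections with recovery in a moving population go back to Kesten and Sidoravicius \cite{KS}, who considered independent random walks. Baldasso and Stauffer \cite{BS} studied instantaneous transmission with recovery only in isolation. For that rule, a non-trivial critical density was obtained by Baldasso, Hil\'ario and Ornelas \cite{BHO} for the zero-range process, and Gracar \cite{Gra} proved extinction at low density for Brownian particles. The extinction arguments in these two papers are the closest precedents for the inequality $p_*(\sfv)>0$.

These results, like \eqref{eq:fast}, hold where the infection is close to a process that can be analysed directly. The rest of our theorems concern all densities on either side of a threshold whose value is unknown. For instance, \cite{Gra} leaves open, in the Brownian model, whether the critical density is continuous at $\lambda=\infty$. For random walks driven by the exclusion process on $\ZZ$, a non-perturbative analysis was carried out by Conchon-Kerjan, Kious and Rodriguez \cite{CKR}.

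\subsection{Ideas of proof}
We show that, up to an arbitrarily small change of density, both extinction and survival can be recognised at a finite time. The time needed is the same for a whole family of transmission mechanisms. Probabilities at a finite time pass to the limit when $\lambda\to\infty$ or $\sfv\to0$, and the theorems follow. The exponents $1/k$ arise because the contact process on a cluster of $k+1$ particles lives for a time of order $\lambda^k$, while the cluster changes after a time of order $1/\sfv$.

\smallskip
\textbf{Removing the memory.} We compare the interchange process with a \emph{refreshed} version, in which a small fraction of the sites is resampled from time to time. Up to time $T$, this version has a range of dependence polylogarithmic in $T$. The comparison uses a coupling of Baldasso and Teixeira \cite{BT}, and the idea of passing through a renewed environment comes from \cite{CKR}. We resample only a small fraction at a time, since a full renewal would break the infection paths.

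\smallskip
\textbf{Correlation inequalities.} No FKG inequality is available for interchange trajectories. We prove instead that the variance of any function of the trajectories is controlled by the effect of deleting one particle (Lemma~\ref{lem:poinc}). By a reverse hypercontractivity argument in the spirit of \cite{MOS}, this gives a weak form of FKG. It also gives a differential inequality, related to those of \cite{DRT,Swa}. That inequality upgrades a polynomial lower bound on the survival probability at time $T$ to a negative power of $\log T$.

\smallskip
\textbf{Survival.} We then adapt the construction of Bezuidenhout and Grimmett \cite{BG} so that it needs only this logarithmic bound. Their seeds, fully infected boxes, are too expensive to create. Ours are the descendants of a single point. A function that decays so slowly is almost constant on some long time interval, so a seed that survives to the start of that interval is very likely to survive to its end. The construction carries survival from time $2^\Lambda$ to time $2^{\Lambda^2}$, and we iterate it.

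\subsection{Notation}
We write $B(r)$ for the box $\{x:|x|_\infty\le r\}$, $B(x,r):=x+B(r)$, and $x_1$ for the first coordinate of $x$. The Bernoulli product measure with density $p$ is $\pi_p$. Constants $c,C>0$ may change from line to line.

\section{Preliminary constructions and tools}

\subsection{Routes and rules}\label{ss:rules}
From now on time is rescaled by $\sfv$. The graphical representation then has \emph{jump marks} of rate $1$ on edges, \emph{recovery marks} of rate $1/\sfv$ on sites, and \emph{transmission marks} of rate $\lambda/\sfv$ on oriented edges. A \emph{strand} is a trajectory of the flow of the jump marks. Particles start from $\pi_p$ and follow strands.

A \emph{route} follows a particle for a time interval, possibly of length zero, then hops to a neighbouring particle and follows it, and so on finitely many times. A \emph{rule} declares some routes \emph{open}. We use three kinds of rules:
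\begin{itemize}
\item $\sfP_{\lambda,\sfv}$: every hop uses a transmission mark, and the route meets no recovery mark;
\item $\sfI_\sfv$: the route meets no recovery mark while its particle is isolated;
\item $\sfC_k$: the route visits only clusters with more than $k$ particles.
\end{itemize}
A particle is infected when an open route from $(0,0)$ reaches it. Let $\theta_t(p)$ be the probability that an open route from $(0,0)$ lasts until time $t-$, and let $\theta(p):=\lim_t\theta_t(p)$. We write $\theta_t(\sfX,p)$ when the rule $\sfX$ must be shown. For $\sfP_{\lambda,\sfv}$, the ratio $\theta(p)/p$ is the survival probability of the interchange-and-contact process.

Set $p_c(\sfP_{\lambda,\sfv}):=p_c(\lambda,\sfv)$. For the other rules, let $p_c(\sfX):=\sup\{p<\pperc:\theta(\sfX,p)=0\}$. We define $p_*(\sfv):=p_c(\sfI_\sfv)$ and $p_k:=p_c(\sfC_k)$. The restriction to $p<\pperc$ loses nothing, because the proof of Lemma~\ref{lem:super} shows that these rules survive above $\pperc$.

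The \emph{range} is the set of sites visited by open routes from the starting point in the case of $\sfP_{\lambda,\sfv}$, and by all routes from it in the other two cases. Every rule has the following monotonicity property.
\begin{itemize}
\item[(M)] Let two particle systems share their recovery and transmission marks. Suppose that, inside a set containing the range of the first system, each of its particles moves together with a particle of the second. Then the open routes of the first system from the starting point are open in the second.
\end{itemize}

A family of rules is \emph{tame up to} $\bar p<1$ if either $\bar p<\pperc$, or it consists of rules $\sfP_{\lambda,\sfv}$ with $\lambda/\sfv$ bounded. In Sections 2 to 5 we fix such a family, and all densities are at most $\bar p$. Unless we say otherwise, constants depend only on $d$, $\bar p$ and the bound on $\lambda/\sfv$ if there is one.

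\begin{lemma}\label{lem:speed}
With probability at least $1-Ce^{-cs}$, the range from $(0,0)$ up to time $s$ is contained in $B(s^2)$.
\end{lemma}

\begin{proof}
If $\lambda/\sfv$ is bounded, the range is contained in a growth process that spreads along every jump mark and transmission mark. The bound follows by counting paths.

Let $\bar p<\pperc$, and cut time into intervals of a small dyadic length $\delta$. Consider the sites that are occupied at the start of a given interval or touched by a jump mark during it. They are dominated by site percolation with parameter $\bar p+C\sqrt\delta<\pperc$, so the diameters of their components have exponential tails \cite{AB,Men}. During the interval, a route stays in one component. With probability at least $1-Ce^{-cs}$, all such components that meet $B(s^2)$ before time $s$ have diameter less than $\delta s/3$.
\end{proof}

\subsection{Coupling two interchange processes}
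Let $A_t,A_t'\subseteq\ZZ^d$ be transported by two families of jump marks, each Poisson with respect to a common filtration. Put a \emph{minus token} on each site of $A_t\setminus A_t'$ and a \emph{plus token} on each site of $A_t'\setminus A_t$.

In the \emph{basic coupling} the two families coincide, except on edges that currently join opposite tokens, where they are independent. A mark on such an edge removes both tokens. Two particles that share a site move together from then on.

We also allow a variant, in which the marks on an edge joining opposite tokens are independent only at certain predictable times. We then require that, whenever two opposite tokens are neighbours, one of them is removed within a unit of time with conditional probability at least some $c_0>0$.

\begin{lemma}\label{lem:coup}
Let $s$ be large, depending on $d$ and $c_0$. Suppose that $A_0$ is stochastically dominated by $\pi_p$, and that $A_0'$ dominates $\pi_{p'}$, where $p'-p\ge s^{-1/50}$. Then, whatever the joint law of $(A_0,A_0')$, a given site carries a minus token at some time in $[s,2s]$ with probability at most $\exp(-s^{1/50})$.
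\end{lemma}

This is a version of the coupling of \cite{BT}. We prove it in Appendix~\ref{app}.

\subsection{The refreshed environment}
Let $\Lambda$ be a large power of $2$, and set
\[
T:=2^\Lambda,\quad T':=2^{\Lambda^2},\quad R:=\Lambda^{200},\quad \rho:=R^3,\quad \kappa:=\Lambda^{-1},\quad \eps:=(\log\Lambda)^{-1/3}.
\]
A quantity is \emph{negligible} if it is at most $e^{-c\Lambda^3}$, and an event is negligible if its probability is. A union of $e^{C\Lambda^2}$ negligible events is negligible.

\begin{definition}
The \emph{refreshed environment} with density $p$ evolves as the interchange process, except at the times $nR$, $n\in\ZZ$. At such a time each site is independently \emph{refreshed} with probability $\kappa$. Its particle, if any, is removed, and a new particle is created there if an independent uniform \emph{label} is less than $p$.
\end{definition}

The measure $\pi_p$ is stationary, and the labels couple all densities monotonically. A route cannot continue on a removed particle. Lemma~\ref{lem:speed} holds in this environment, with the same proof. We write $\theta^\Lambda_t(p)$ for the analogue of $\theta_t(p)$.

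\emph{Round} $n$ is the time interval $[nR,(n+1)R)$. Its \emph{noise} consists of its marks and of the refresh variables at time $nR$. Let $\cF_n$ be generated by the noise of the rounds before $n$.

\begin{lemma}\label{lem:compare}
Let $t\le T'$. The following hold up to negligible errors.
\begin{enumerate}
\item[(a)] $\theta_t^\Lambda(p)\le\theta_t(p+2\kappa)$ and $\theta_t^\Lambda(p)\le\theta_t^{\Lambda^2}(p+2\kappa)$.
\item[(b)] $\theta_t(p)\le\theta_t^\Lambda(p+2\kappa)$, if $\Lambda$ is large depending on the rule.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the systems on the left and right \emph{lower} and \emph{upper}. Start them from ordered configurations, with common recovery and transmission marks. By Lemma~\ref{lem:speed}, we only need to compare them in $B(T'^2)$. Particles outside $B(2T'^2)$ reach this box within one round with negligible probability.

(a) The upper system is refreshed never, or with probability $\kappa^2$ at multiples of $R^2$. Let each of its refreshes act on both systems, with the same label. Supply the remaining lower refreshes by independent \emph{private} variables. Sample the private variables of time $(n+1)R$ already at time $nR$, and let them travel along the lower strands. This does not change the law of the lower system.

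During round $n$, use the basic coupling. Let $A'$ be the set of upper particles. Let $A$ be the set of lower particles together with the strands on which a particle will be privately created. Its density is at most $p+\kappa$. By Lemma~\ref{lem:coup} with $s=R/2$, outside a negligible event there is no minus token in $B(2T'^2)$ at the end of any round before $T'$. Then every lower particle in this box starts each round on an upper particle and follows it. When that upper particle is removed, so is the lower one. Now apply (M).

(b) Sample the refreshed set one round in advance, and let it travel along the upper strands. Let $A$ be the set of lower particles. Let $A'$ be the set of upper particles that will not be removed at the next refresh, which has density at least $p+\kappa$.

For $\sfI_\sfv$ and $\sfC_k$, use the basic coupling. For $\sfP_{\lambda,\sfv}$, use the variant in which the marks are independent only while both endpoints, or neither, are infected in the upper system. This variant is allowed, with $c_0=c_0(\lambda,\sfv)$: two recovery marks followed by a jump mark remove both tokens, if no other mark interferes.

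Outside a negligible event, there is no minus token in $B(2T'^2)$ at the end of any round. So every lower particle in $B(T'^2)$ sits on an upper particle at all times and is never hit by a refresh. An edge on which the marks differ then joins two upper particles in the same state. (For $\sfI_\sfv$ and $\sfC_k$, this is because they belong to one cluster.) A mark on this edge either exchanges these two particles or moves a lower particle from one to the other. Hence the lower infected set remains inside the upper one.
\end{proof}

\subsection{A finite-range oriented percolation}\label{ss:discrete}
For $(x,n)\in\ZZ^d\times\ZZ$, run the refreshed environment inside $B(x,\rho)$, starting empty at the beginning of round $n-\rho$. Draw an \emph{edge} from $(x,n)$ to $(y,n+1)$ if, in this local environment, site $x$ is not refreshed at time $nR$ and an open route inside $B(x,\rho/2)$ joins $(x,nR)$ to $(y,(n+1)R-)$.

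A \emph{path} is a sequence of consecutive edges, and the second coordinate of a point is its \emph{step}. Edges have length at most $\rho$. Those leaving $(x,n)$ depend only on the noise in $B(x,\rho)$ during the rounds $n-\rho,\dots,n$.

Outside a negligible event, three things hold throughout any given region of volume $e^{C\Lambda^2}$:
\begin{itemize}
\item every strand is refreshed at least once in any $R$ consecutive rounds;
\item no strand moves more than $CR^2$ in $R$ rounds;
\item the range from any point during one round has radius at most $R^2$.
\end{itemize}
In that case the edges are the same as the \emph{exact edges}, which are defined using the actual environment in place of the local one. So paths and open routes are interchangeable up to negligible errors. For the same reason, up to time $T^2$ we may replace $\ZZ^d$ by the torus of side $T^5$.

We use the following form of the comparison with oriented percolation \cite[Theorem 4.1]{Dur}. Consider oriented site percolation on $\{(i,j):i+j\text{ even}\}$. Suppose that any $m$ sites at mutual distance more than $M$ are all closed with probability at most $\gamma^m$. Then the origin percolates with probability at least $1-C\gamma^c$, where $c$ and $C$ depend only on $M$.

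\section{A finite-size criterion for extinction}

\begin{proposition}\label{prop:ext}
If $t$ is large and $\theta_t(p)\le t^{-2d-1}$, then $\theta_u(p-Ct^{-1/50})\le(u/3)^{-2d-1}$ for all $u\ge t$.
\end{proposition}

\begin{proof}
Run the process with density $p':=p-t^{-1/50}$. At time $t$, start a second interchange process from an independent sample of $\pi_p$, and couple the two by the basic coupling. The second process is independent of the history up to time $t$.

By Lemmas~\ref{lem:speed} and~\ref{lem:coup}, outside an event of probability $e^{-t^c}$, the range up to time $3t$ lies in $B(9t^2)$, and this box has no minus token during $[2t,3t]$. An open route lasting until time $3t$ then gives an open route of the second process from $B(9t^2)\times\{2t\}$ to time $3t$. Therefore
\[
\theta_{3t}(p')\le\theta_t(p)\cdot Ct^{2d}\theta_t(p)+e^{-t^c}\le(3t)^{-2d-1}.
\]
Iterate along the times $3^it$. The losses of density add up to $Ct^{-1/50}$.
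\end{proof}

\section{Correlation inequalities for the trajectories}

In this section the refreshed environment lives on the torus of side $T^5$, up to time $T^2$.

Fix a round $n$. Particles created before it are \emph{old}, and the others are \emph{new}. The \emph{record} of a particle is its trajectory from creation to removal, together with the recovery marks it meets and the transmission marks that start from it. Let $\cG$ be generated by everything before round $n$ and by the records of the old particles. Let $\omega$ be the set of records of the new particles. Let $\mu_p$ be its law given $\cG$, when the density from round $n$ on is $p$. We also allow $n=0$ with no old particles, treating the initial configuration as a refresh of every site.

Given $\cG$, the marks and refresh indicators that belong to old particles are prescribed. All other variables keep their law. A new particle $j$ can be deleted by changing its label, and this alters no other record. We write $D_jf:=f(\omega)-f(\omega\setminus j)$.

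\subsection{A Poincar\'e inequality}
Let $\cH_t$ be generated by $\cG$ and the noise up to time $t$. At a refresh time, we refine this filtration by revealing the sites one at a time. Let $\tau_j$ be the moment at which $j$ is removed.

\begin{lemma}\label{lem:poinc}
For bounded $f=f(\omega)$, under $\mu_p$,
\[
\Var\big(\EE[f\mid\cH_t]\big)\le\frac{C}{1-p}\,\EE\sum_j\EE[D_jf\mid\cH_{t\wedge\tau_j}]^2,
\]
where the sum is over the new particles created by time $t$, and $C$ is universal. In particular, $\Var f\le\frac C{1-p}\EE\sum_j(D_jf)^2$.
\end{lemma}

\begin{proof}
The martingale $u_s:=\EE[f\mid\cH_s]$ depends only on the records up to time $s$, and we write it as $u_s(\omega)$. After the creation of $j$,
\[
g^j_s:=u_s(\omega)-u_s(\omega\setminus j)=\EE[D_jf\mid\cH_s]
\]
is a martingale. The expectation $\EE(g^j_{t\wedge\tau_j})^2$ is the mean square of $g^j$ at creation plus its expected quadratic variation up to $t\wedge\tau_j$. We bound each contribution to the quadratic variation of $u$ by these quantities. Write $\nabla$ for the increment that a given mark would cause.

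\emph{Marks involving at most one particle.} Marks that involve only vacant sites do not change $u$. Consider a jump mark between a new particle $j$ and a vacant site, or a recovery or transmission mark belonging to $j$. It does not change the records in $\omega\setminus j$. Hence $\nabla u=\nabla g^j$, and the contribution of these marks is part of the quadratic variation of $g^j$.

\emph{Jump marks between two new particles.} Let $j$ be one of the two. Then
\[
(\nabla u(\omega))^2\le2(\nabla g^j)^2+2(\nabla u(\omega\setminus j))^2.
\]
The first term is again part of the quadratic variation of $g^j$. In $\omega\setminus j$, the same edge joins a new particle to a vacant site. The map that deletes $j$ is injective once the time and the oriented edge are given, and its likelihood ratio is $p/(1-p)$. So the second terms contribute at most $Cp/(1-p)$ times the contribution of the previous paragraph.

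\emph{Refreshes.} A site without an old particle has three outcomes: no refresh, refresh to vacant, and refresh to occupied. Call the resulting values of $u$ respectively $u_{\mathrm n}$, $u_{\mathrm v}$, $u_{\mathrm o}$. The conditional variance is at most
\[
2\kappa(u_{\mathrm v}-u_{\mathrm n})^2+2\kappa p\,(u_{\mathrm o}-u_{\mathrm v})^2.
\]
Here $u_{\mathrm o}-u_{\mathrm v}$ is the initial value of $g$ for the particle that may be created, and $\kappa p$ is the probability of creating it. The difference $u_{\mathrm v}-u_{\mathrm n}$ vanishes if the site is vacant. If the site holds a new particle $j$, this difference equals $g^j_{\mathrm v}-g^j_{\mathrm n}$, and the increment of $g^j$ has variance at least $\kappa(1-\kappa)(1-p)(g^j_{\mathrm v}-g^j_{\mathrm n})^2$. Finally, when the refresh is certain (at time $0$, or when an old particle is removed), the variance is at most $p(u_{\mathrm o}-u_{\mathrm v})^2$.

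Summing these bounds proves the first inequality. The second follows from Jensen's inequality.
\end{proof}

\subsection{A substitute for the FKG inequality}
An event is \emph{decreasing} if it is preserved when particles are deleted from $\omega$.

\begin{lemma}\label{lem:fkg}
Let $E_1,E_2,E_3$ be decreasing events with $\mu_{p+\eps}(E_i)\ge\eps$. Then
\[
\mu_p(E_1\cap E_2\cap E_3)\ge\exp(-C/\eps^2).
\]
\end{lemma}

\begin{proof}
Put $\mu:=\mu_{p+\eps}$. Consider the Markov chain on sets of records in which each particle is deleted at rate $1$, and particles are added at the rates that make $\mu$ reversible. These rates are bounded, because there are finitely many places and times of creation, and each deletion has a bounded likelihood ratio. The Dirichlet form is $\mu[\sum_j(D_jf)^2]$. Let $P_s$ be the semigroup.

Let $g_s:=P_s\max(\mathbf 1_{E_i},\delta)$ with $0<\delta<1$, and $m(s):=-\mu[\log g_s]$. The inequality $(a-b)^2/(ab)\ge(\log a-\log b)^2$ and Lemma~\ref{lem:poinc} give
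\[
-m'(s)\ge\mu\Big[\sum_j(D_j\log g_s)^2\Big]\ge c\Var(\log g_s).
\]
Since $g_s\le1$ and $\mu[g_s]\ge\eps$, we have $\mu(g_s\ge\eps/2)\ge\eps/2$. Hence
\[
-m'(s)\ge c\eps\,\big(m(s)-\log(2/\eps)\big)_+^2 ,
\]
and so $m(s)\le\log(2/\eps)+C/(\eps s)$, whatever the value of $m(0)$. Take $s=\eps/3$ and let $\delta\to0$. This gives $\mu[\log P_s\mathbf 1_{E_i}]\ge-C/\eps^2$.

Sample $\omega$ from $\mu$, and run three conditionally independent copies of the chain from $\omega$ for time $s$. By Jensen's inequality, the $i$th copy ends in $E_i$ for every $i$ with probability at least $\exp(-C/\eps^2)$. In that case, the set of particles of $\omega$ that were deleted in none of the copies belongs to all three events. This set is an independent thinning of $\omega$. Its law is $\mu_{p'}$ with $p'=(p+\eps)e^{-\eps}\ge p$.
\end{proof}

\subsection{From a polynomial to a logarithmic lower bound}
Set $K:=1200d+1$, so that $\Lambda^{-K}=\rho^{-2d}/\Lambda$.

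\begin{proposition}\label{prop:log}
Let $\Lambda$ be large, depending on the rule. If $\theta^\Lambda_{T^2}(p)\ge T^{-4d-3}$, then $\theta^\Lambda_T(p+\eps)\ge\Lambda^{-K}$.
\end{proposition}

\begin{proof}
Work on the torus, at a density in $[p,p+\eps]$, and abbreviate the survival probability there by $\theta_t$. We may assume that $\theta_T\le1/2$ throughout this interval of densities.

Let $t=4^iT$ with $0\le i<\Lambda/2$. Let $f$ be the indicator of survival until time $4t$, and $Y:=\EE[f\mid\cH_{2t}]$. As $Y$ vanishes unless the infection is alive at time $2t$, the Cauchy--Schwarz inequality gives
\[
\Var Y\ge\theta_{4t}^2/\theta_{2t}-\theta_{4t}^2\ge\theta_{4t}^2/(2\theta_t).
\]

Consider a particle $j$ created at a site $y$ in a round $m\le2t/R$. If $D_jf=1$, an open route that lasts until time $4t$ passes within a bounded distance of $j$. Outside a negligible event, $j$ is removed within $R$ rounds, and there is a path of $t/R$ steps starting in $B(y,\rho^2)\times\{m+2\rho\}$. The existence of this path is independent of $\cF_{m+\rho}$. Therefore
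\[
0\le\EE[D_jf\mid\cH_{2t\wedge\tau_j}]\le C\rho^{2d}\theta_t+\text{error},
\]
where the error has negligible expectation.

Russo's formula for the labels gives $\EE\sum_jD_jf=p\,\theta_{4t}'\le\theta_{4t}'$, where the prime is the derivative in the density. Lemma~\ref{lem:poinc} now yields $\Var Y\le C\rho^{2d}\theta_t\theta_{4t}'$, up to a negligible error. Since $\theta_t\ge T^{-4d-3}/2$, it follows that
\[
\theta_{4t}'\ge c\rho^{-2d}(\theta_{4t}/\theta_t)^2-\text{negligible}.
\]
The product of the $\Lambda/2$ ratios $\theta_{4t}/\theta_t$ is at least $\theta_{T^2}\ge2^{-C\Lambda}$. By the inequality of arithmetic and geometric means, their squares add up to at least $c\Lambda$. Sum over $i$ and integrate over $[p,p+\eps]$. As $\theta_{4t}\le\theta_T$, we get $\theta_T(p+\eps)\ge c\eps\rho^{-2d}\ge2\Lambda^{-K}$.
\end{proof}

\section{A finite-size criterion for survival}\label{s:surv}

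Our goal in this section is the following.

\begin{proposition}\label{prop:surv}
If $\Lambda$ is large, $p+C\eps\le\bar p$ and $\theta_T^\Lambda(p)\ge\Lambda^{-K}$, then $\theta(p+C\eps)>0$.
\end{proposition}

It is obtained by iterating the next statement.

\begin{proposition}\label{prop:step}
If $\Lambda$ is large and $\eta:=\theta_T^\Lambda(p)\ge\Lambda^{-K}$, then $\theta_{T'}^\Lambda(p+2\eps)\ge(1-C\eps^c)\eta$.
\end{proposition}

We use the percolation of Section~\ref{ss:discrete}. From here to the end of the section, the \emph{cluster} of a set of points is the set of points reached from it by paths. Let $N:=2^{\lceil\Lambda^{1/10}\rceil}$, and let $s_0$ be the largest power of $2$ not exceeding $\Lambda^{1/(40d)}$.

\subsection{Regular points}
The environment around an infected point is biased by the past. We first show that, from most points, the infection can nevertheless imitate an unbiased process at a moderate cost.

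Fix a density $q\in[\eps,\bar p]$. The \emph{reference environment} is the refreshed environment of density $q$, started at time $0$ from an independent sample of $\pi_{q-\eps}$. Let $J$ be the set of sites in $B(\rho^2)$ that open routes from $(0,0)$ reach at time $2\rho R-$. The \emph{reference cluster} is the cluster of $J\times\{2\rho\}$. It is a function of $J$ and of the noise $\nu$ of the rounds $1,2,\dots$. Let $\PP^*$ be the law of $(J,\nu)$. It is invariant under the symmetries of $\ZZ^d$ that fix the origin.

In the stationary environment of density $q$, define $(J_{x,n},\nu_{x,n})$ as follows. Take the cluster of $(x,n)$ at step $n+2\rho$ and the noise from round $n+1$ on, and translate both by $-(x,n)$.

\begin{definition}
A point $(x,n)$ is \emph{regular} if
\[
\PP\big((J_{x,n},\nu_{x,n})\in G\mid\cF_n\big)\ge1/N
\]
for every event $G$ that is increasing in $J$ and has $\PP^*(G)\ge\Lambda^{-K-1}$.
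\end{definition}

Regularity of $(x,n)$ depends only on the noise in $B(x,3\rho^2)$ during the $\rho$ rounds before $n$.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(a)] The probability that $(x,n)$ is the end of an edge but is not regular is at most $e^{-\Lambda^c}$.
\item[(b)] Given $\cF_m$, outside a negligible event, every path of $\rho^2$ steps that starts after step $m+2\rho$ in a given region of volume $e^{C\Lambda^2}$ contains a regular point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $(x,n)=(0,0)$. Consider the event that the refresh at time $0$ fills every vacant site of $B(s_0^3)$ and touches no occupied site of this box. Given $\cF_0$, its probability is at least $(\kappa q)^{|B(s_0^3)|}\ge N^{-1/2}$. Let $\tilde\PP$ be the law obtained by imposing this event given $\cF_0$. Under $\tilde\PP$, the configuration at time $0$ dominates $\pi_q$ and is full on $B(s_0^3)$.

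Start the reference environment from an independent sample of $\pi_{q-\eps}$. Couple it below the actual environment by the basic coupling during round $0$, and use identical noise afterwards. Then $(J,\nu)$ has law $\PP^*$ and is independent of $\cF_0$, and $\nu=\nu_{0,0}$.

Initially there is no minus token in $B(s_0^3)$. By Lemmas~\ref{lem:speed} and~\ref{lem:coup} and random walk tail bounds, the following hold outside an event of probability $e^{-s_0^c}$:
\begin{itemize}
\item for dyadic $s\in[s_0,R]$, the reference range up to time $s$ lies in $B(s^2)$, and up to time $2\rho R$ it lies in $B(\rho^2)$;
\item no minus token enters $B(s_0^2)$ before time $s_0$;
\item for dyadic $s\in[s_0,R/2]$, there is no minus token in $B(4s^2)$ during $[s,2s)$;
\item there is no minus token in $B(\rho^3)$ at time $R-$, and hence none in $B(\rho^2)$ during $[R,2\rho R]$.
\end{itemize}
If in addition the origin is occupied at time $0-$, then (M) gives $J\subseteq J_{0,0}$, except on the event that some edge is not exact. That event stays negligible under $\tilde\PP$, since $\tilde\PP\le N^{1/2}\PP$.

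Now apply Markov's inequality. Outside an $\cF_0$-event of probability $e^{-\Lambda^c}$, if the origin is occupied, then $\tilde\PP(J\not\subseteq J_{0,0}\mid\cF_0)\le e^{-\Lambda^c}$. In that case every $G$ as in the definition has conditional probability at least $N^{-1/2}(\Lambda^{-K-1}-e^{-\Lambda^c})\ge1/N$. Finally, the end of an edge is occupied outside a negligible event.

(b) Look at the path every $2\rho$ steps. The events of (a) at these steps are independent of each other and of $\cF_m$. Each of these points has at most $C\rho^{2d}$ possible successors. So, for a given starting point, the probability is at most $(C\rho^{2d}e^{-\Lambda^c})^{\rho/3}$.
\end{proof}

\subsection{A lower bound on the spread}
We now assume the hypothesis of Proposition~\ref{prop:step}. In this subsection $q=p+\eps$. Let $\vartheta_n$ be the probability that the reference cluster reaches step $n$. The reference environment dominates the stationary one of density $p$, so $\vartheta_n\ge\eta/2$ for $n\le T/R$.

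For $n\ge4\rho$, let $w(n)$ be the largest integer with the following property. With probability at least $\eta/(16d)$, the reference cluster contains a regular point $(x,m)$ with $2\rho<m\le n$ and $x_1\ge w(n)$.

\begin{lemma}\label{lem:spread}
Let $4\rho\le n\le T/R$.
\begin{enumerate}
\item[(a)] $w(4\rho)\ge1$.
\item[(b)] Suppose that $N^5n\le T/R$. The event that the reference cluster reaches step $N^5n$, but contains no regular point with $|x_1|\ge2w(n)$ by then, is negligible. In particular, $w(N^5n)\ge2w(n)$.
\item[(c)] The reference cluster leaves $\{|x_1|\le w(n)+3\rho^3\}$ by step $n$ with probability at most $\eta/7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If at some step the cluster consists of the origin alone, it dies with probability at least $\kappa$. So it consists of the origin alone at all steps in $(2\rho,4\rho]$ with negligible probability. By Lemma~\ref{lem:reg}(a), all its points at these steps are regular, outside an event of probability $C\rho^{2d+1}e^{-\Lambda^c}$. Hence it contains a regular point with $x\ne0$ with probability at least $\eta/3$. Conclude by symmetry.

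(b) Start from a regular point. With conditional probability at least $1/N$, its cluster contains, within $n$ steps, a regular point at least $w(n)$ further to the right. Repeating this four times, we move by $4w(n)$ within $4n$ steps with probability at least $N^{-4}$.

Make such attempts one after another, each from the first available regular point of the reference cluster. By Lemma~\ref{lem:reg}(b), a cluster that reaches step $N^5n$ allows at least $N^{9/2}$ attempts. They all fail with negligible probability. After a success, one of the two ends has $|x_1|\ge2w(n)$. The last claim follows by symmetry.

(c) By Lemma~\ref{lem:reg}(b), a path that leaves this strip has a regular point among its last $\rho^2$ steps. That point has $|x_1|>w(n)$. By the maximality of $w(n)$, this has probability at most $\eta/(8d)$.
\end{proof}

\subsection{Seeds}
Let $D:=N^{30\log_2N}$, so that $\log D\le C\Lambda^{1/5}$. The interval $[\sqrt T,T/R]$ contains $c\Lambda^{4/5}$ consecutive intervals of the form $[n,Dn]$, and $\vartheta\ge\Lambda^{-K}/2$ on it. So we can fix $n$ and $n':=Dn$ in this interval such that
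\begin{equation}\label{eq:plateau}
\vartheta_{n'}\ge(1-\Lambda^{-1/2})\vartheta_n.
\end{equation}
Lemma~\ref{lem:spread} gives $w(n)\ge\rho^4$ and $w(n'/N^5)\ge N^4w(n)$. Put
\[
n_1:=n+2\rho,\qquad \ell:=3w(n),\qquad L_{\min}:=N^4w(n).
\]

A path \emph{performs the move} $U_L$ if it reaches step $n'$ without leaving the strip $\{|x_1|<L\}$. It performs $S_L^+$ if it first leaves this strip by step $n'$ and on the right side, and $S_L^-$ if it does so on the left side.

The \emph{seed} is the set of points at step $n_1$ that are joined to $J\times\{2\rho\}$ by paths in $\{|x_1|\le\ell\}$. It is \emph{ready} for a move $F$ if, given the past at step $n_1$, some path from the seed performs $F$ with probability at least $1-4\eps$. Readiness is increasing in $J$. Apart from $J$, it depends only on the noise in $\{|x_1|<2\ell\}$ before round $n_1$.

\begin{lemma}\label{lem:seed}
There is $L\ge L_{\min}$ with the following property. For $q=p+2\eps$ and each $F\in\{U_{L+1},S_L^+,S_L^-\}$, the seed is ready for $F$ with $\PP^*$-probability at least $\eta/50$.
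\end{lemma}

\begin{proof}
We begin with the reference cluster for $q=p+\eps$. We work on the torus and with exact edges, which changes probabilities by negligible amounts. Let $\cG$ be as in Section 4, for round $n$.

Let $E\in\cG$ be the event that the cluster reaches step $n$ without leaving $\{|x_1|\le2w(n)\}$. By Lemma~\ref{lem:spread}(c), $\PP(E)\ge\vartheta_n/2$. Let $X$ be the event that the cluster reaches step $n'$, and has left $\{|x_1|<L_{\min}\}$ by then. By \eqref{eq:plateau} and Lemma~\ref{lem:spread}(b), $\PP(E\setminus X)\le2\Lambda^{-1/2}\vartheta_n$. Markov's inequality shows that
\[
H:=E\cap\{\PP(X^c\mid\cG)\le\Lambda^{-1/4}\}\qquad\text{has}\qquad\PP(H)\ge\vartheta_n/3\ge\eta/6.
\]

Now raise the density to $p+2\eps$ from round $n$ on. For a move $F$, let $\hat F$ be the event that, after this change, some path from the cluster at step $n$ performs $F$. Let
\[
H(F):=H\cap\{\PP(\hat F\mid\cG)\ge1-\eps\}.
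\]
On $E\cap X$, one of $U_L,S_L^+,S_L^-$ is performed for every $L\ge L_{\min}$, and one of $S^\pm_{L_{\min}}$ is performed. We have $\exp(-C/\eps^2)>\Lambda^{-1/4}$. So Lemma~\ref{lem:fkg}, applied to the events that these moves are not performed, gives
\[
H=H(U_L)\cup H(S_L^+)\cup H(S_L^-)\quad(L\ge L_{\min}),\qquad H=H(S^+_{L_{\min}})\cup H(S^-_{L_{\min}}).
\]
For $L>\rho n'$, the events $H(S_L^\pm)$ are empty. Let $L$ be the largest integer such that $H(S_L^+)\cup H(S_L^-)$ has probability at least $\PP(H)/2$. Then $L\ge L_{\min}$. By symmetry and maximality, $\PP(H(F))\ge\eta/24$ for each of the three moves in the statement.

Let $H'$ be the part of $H(F)$ on which all old particles are removed before round $n_1$. It belongs to $\cG$, it is determined by the past at step $n_1$, and $H(F)\setminus H'$ is negligible. The reference environment for $q=p+2\eps$, built from the same noise, dominates the environment just considered. On $H'\cap\hat F$, the path that performs $F$ therefore passes through its seed, up to a negligible event. So the probability that $H'$ occurs and no path from this seed performs $F$ is at most $\eps\PP(H')$, plus a negligible term. By Markov's inequality, the seed is ready on at least two thirds of $H'$.
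\end{proof}

\subsection{Renormalization scheme}
From now on the environment is stationary with density $p+2\eps$. We write $U:=U_{L+1}$ and $S^\pm:=S_L^\pm$.

A \emph{trial} for a move $F$ at a regular point $(x,m)$ \emph{succeeds} if the seed built from $(J_{x,m},\nu_{x,m})$ is ready for $F$. We then call $(x,m)$ the \emph{anchor} of this seed, and all moves are translated by $(x,m)$. By Lemma~\ref{lem:seed}, a trial succeeds with probability at least $1/N$ given $\cF_m$. Given $\cF_m$, its outcome depends only on the noise in its \emph{region} $\{y:|y_1-x_1|\le2\ell\}\times[m,m+n_1)$.

Let $\mathcal Z$ be a random set of points whose part at each step $m$ is $\cF_m$-measurable. To \emph{search} $\mathcal Z$ is to go through its regular points in order of their steps, and to start a trial whenever its region is disjoint from those of all earlier trials. The move being tried may depend on the point. The search stops at the first success.

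\begin{lemma}\label{lem:search}
Condition on the past at a stopping time. Suppose that $\mathcal Z$ begins more than $2\rho$ steps later, and lies in a given region of volume $e^{C\Lambda^2}$. Then the following event is negligible: the search fails, although $\mathcal Z$ contains a path that lasts $N^3n_1$ steps or along which $x_1$ changes by $N^3\ell$.
\end{lemma}

\begin{proof}
Each trial blocks only points within $n_1$ steps of its starting point and within distance $4\ell$ of it in the first coordinate. By Lemma~\ref{lem:reg}(b), the path has a regular point in every $\rho^2$ steps, during which $x_1$ changes by at most $\rho^3$. So an unsuccessful search makes at least $N^2$ trials.

Let $Y_i(m)$ be the conditional probability, given $\cF_m$, that trial $i$ fails. It is at most $1-1/N$ when the trial starts. The increments of different $Y_i$ in a given round depend on disjoint parts of the noise. Hence the product of $Y_i(m)/(1-1/N)$ over the trials started so far is a supermartingale. The first $N^2$ trials therefore all fail with probability at most $(1-1/N)^{N^2}\le e^{-N}$.
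\end{proof}

Suppose that we have a seed that is ready for $F$, with anchor $(x,m)$. Consider the points reached from it by paths in the strip of the move $F$, up to step $m+n'$.
\begin{itemize}
\item If $F=U$, search among those at steps $m+n'/2$ or later.
\item If $F=S^\pm$, search among those $(y,m')$ with $\pm(y_1-x_1)\in[L/2,L)$.
\end{itemize}
By Lemma~\ref{lem:search}, this produces a new ready seed with conditional probability at least $1-5\eps$. We call this operation \emph{making the move} $F$.

A set of points at step $m$ is \emph{viable at} $z\in\ZZ$ if, given $\cF_m$, with probability at least $1-\sqrt\eps$ a path from it stays in $\{|x_1-z|\le4L\}$ for $n'/2$ steps. Any superset of a viable set is viable.

\begin{lemma}\label{lem:block}
Let $V\subseteq B(2\rho T')\times\{m\}$ be $\cF_m$-measurable and viable at $z$. Let $V'$ be the set of points at step $m+12n'$ reached from $V$ by paths in $\{|x_1-z|\le6L\}$. Given $\cF_m$, the set $V'$ is viable at both $z-L$ and $z+L$ with probability at least $1-C\sqrt\eps$.
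\end{lemma}

\begin{proof}
Fix a goal $z'=z\pm L$. At a point with $|x_1-z'|\le L$ we always try $U$. Elsewhere we try the move $S^\pm$ that points towards $z'$.

Let $Y$ be the event that a path from $V$ stays in $\{|x_1-z|\le4L\}$ for $n'/2$ steps. Search the points reached from $V$ inside this strip at steps in $[m+n'/4,m+n'/2]$. From the seed obtained, make $100$ successive moves. The probability that $Y$ occurs and one of these searches fails is at most $C\eps$.

Suppose that they all succeed. The first anchor is within $5L$ of $z'$. After at most eight moves, and so by step $m+9n'$, an anchor is within $L$ of $z'$. All later anchors are within $2L$ of $z'$. Among any three later consecutive moves, at least one is $U$, and it advances by at least $n'/2$ steps.

We thus obtain a path from $V$ that stays in $\{|x_1-z|\le6L\}$, and lies in $\{|x_1-z'|\le4L\}$ between the steps $m+12n'$ and $m+13n'$. Let $\Pi$ be the event that such a path exists. We have shown that $\PP(Y\setminus\Pi\mid\cF_m)\le C\eps$.

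The event $Y$ belongs to $\cF_{m+12n'}$. If $V'$ is not viable at $z'$, then $\PP(\Pi^c\mid\cF_{m+12n'})>\sqrt\eps$. Hence $V'$ fails to be viable at $z'$ with probability at most $\PP(Y^c\mid\cF_m)+C\eps/\sqrt\eps\le C\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
With probability at least $\eta$, up to a negligible error, the points infected from the origin contain a path that lasts until step $T/R$. Search those after step $3\rho$, trying the move $U$. By Lemma~\ref{lem:search}, with probability at least $\eta$ up to a negligible error, we obtain at some stopping time $m_0$ a seed that is viable at some $z_0$.

Associate with $(i,j)$ the position $z_0+iL$ and the step $m_0+12n'j$. If the cluster of the seed is viable there, declare $(i,j)$ open when the conclusion of Lemma~\ref{lem:block} holds. If it is not viable there, declare $(i,j)$ open.

Given the past at that step, the state of $(i,j)$ depends only on the noise within distance $7L$ of $z_0+iL$ in the first coordinate. So the comparison stated in Section~\ref{ss:discrete} applies, with $M=14$ and $\gamma=C\sqrt\eps$, to the levels up to step $T'$. Viability propagates along open oriented paths. Hence the cluster of the seed reaches step $T'$ with conditional probability at least $1-C\eps^c$.
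\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Proposition~\ref{prop:surv}]
Let $\Lambda_i:=\Lambda^{2^i}$, with corresponding parameters $T_i$, $\kappa_i$ and $\eps_i=2^{-i/3}\eps$. Note that $T_i'=T_{i+1}$. Let $q_0:=p$, $q_{i+1}:=q_i+2\eps_i+2\kappa_i$, and $\eta_i:=\theta^{\Lambda_i}_{T_i}(q_i)$.

By Proposition~\ref{prop:step} and Lemma~\ref{lem:compare}(a), we have $\eta_{i+1}\ge(1-C\eps_i^c)\eta_i$ as long as $\eta_i\ge\Lambda_i^{-K}$. By induction, $\eta_i\ge\eta_0/2$ for all $i$. Moreover, $q_i+2\kappa_i\le p+C\eps$. Using Lemma~\ref{lem:compare}(a) once more, we get $\theta_{T_i}(p+C\eps)\ge\eta_0/2-o(1)$ as $i\to\infty$.
\end{proof}

\begin{remark}\label{rem:limit}
Modify $\sfP_{\lambda,\sfv}$ by discarding the routes that move by more than $s_0/2$ during some time interval $[j,j+1]$, $j\in\ZZ$. The new rule is symmetric and satisfies (M), and its open routes can be cut and concatenated at integer times. Its range lies in $B(s^2)$ up to time $s$ for every $s\ge s_0$. The proof of Proposition~\ref{prop:surv} uses nothing else about the rule. So the proposition applies to this rule for any $\bar p<1$, with constants depending only on $d$ and $\bar p$.
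\end{remark}

\section{Proof of Theorems~\ref{thm:imm}, \ref{thm:cont} and~\ref{thm:slow}}

\subsection{The threshold is determined in finite time}

\begin{lemma}\label{lem:sharp}
If $p<p_c(\sfX)$, then $\theta_t(\sfX,p)<t^{-2d-1}$ for arbitrarily large $t$.
\end{lemma}

\begin{proof}
Suppose not. Then, for all large $\Lambda$, Lemma~\ref{lem:compare}(b) gives $\theta^\Lambda_{T^2}(p+2\kappa)\ge T^{-4d-3}$. Propositions~\ref{prop:log} and~\ref{prop:surv} give $\theta(p+C\eps)>0$. Letting $\Lambda\to\infty$, we get $p\ge p_c(\sfX)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let the family $\sfX,\sfX_1,\sfX_2,\dots$ be tame up to $\bar p$, and let $p<\bar p$.
\begin{enumerate}
\item[(a)] Suppose that $\limsup_i\theta_t(\sfX_i,q)\le\theta_t(\sfX,q)$ for all $t$ and all $q<\bar p$. If $p<p_c(\sfX)$, then $\theta(\sfX_i,p)=0$ for all large $i$.
\item[(b)] Suppose that $\liminf_i\theta^\Lambda_t(\sfX_i,q)\ge\theta^\Lambda_t(\sfX,q)$ for all $t$, $\Lambda$ and $q<\bar p$. If $p>p_c(\sfX)$, then $\theta(\sfX_i,p)>0$ for all large $i$.
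\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $q\in(p,p_c(\sfX)\wedge\bar p)$. By Lemma~\ref{lem:sharp}, there is a large $t$ with $q-Ct^{-1/50}>p$ and $\theta_t(\sfX,q)<t^{-2d-1}$. The same inequality holds for $\sfX_i$ when $i$ is large. Apply Proposition~\ref{prop:ext}.

(b) Take $q\in(p_c(\sfX),p)$. By Lemma~\ref{lem:compare}(b), there is a large $\Lambda$ with $q+2\kappa+C\eps<p$ and
\[
\theta_T^\Lambda(\sfX,q+2\kappa)\ge\theta(\sfX,q)/2>\Lambda^{-K}.
\]
For large $i$, the rule $\sfX_i$ also satisfies $\theta_T^\Lambda(\sfX_i,q+2\kappa)>\Lambda^{-K}$. Apply Proposition~\ref{prop:surv}.
\end{proof}

\subsection{Limits of the rules}

\begin{lemma}\label{lem:limits}
Let $\sfX_i=\sfP_{\lambda_i,\sfv_i}$, and let all densities be below $\pperc$.
\begin{enumerate}
\item[(i)] If $\sfv_i\to0$ and $(1+\lambda_i)^{k-1}\sfv_i\to0$, the hypothesis of Proposition~\ref{prop:local}(a) holds with $\sfX=\sfC_k$. For $k=1$, it also holds for the rules $\sfX_i=\sfI_{\sfv_i}$.
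\item[(ii)] If $\sfv_i\to0$ and $\lambda_i^k\sfv_i\to\infty$, the hypothesis of Proposition~\ref{prop:local}(b) holds with $\sfX=\sfC_k$.
\item[(iii)] If $\sfv_i\to\sfv\in(0,\infty)$ and $\lambda_i\to\infty$, the hypothesis of Proposition~\ref{prop:local}(b) holds with $\sfX=\sfI_\sfv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the contact process on a connected graph with $m$ vertices, with recovery rate $1$ and infection rate $\lambda$, started from a non-empty set. The number of infected vertices decreases at a rate between $1$ and $m$. When it is less than $m$, it increases at a rate between $\lambda$ and $m^2\lambda$. This has two consequences.
\begin{itemize}
\item In each unit of time the process dies out with probability at least $c_m(1+\lambda)^{1-m}$. So it dies out by time $u$ with probability tending to one if $u(1+\lambda)^{1-m}\to\infty$.
\item Let $m\ge2$. The process reaches the full state before dying out with probability $1-O(1/\lambda)$, and each excursion from the full state ends in extinction with probability $O(\lambda^{1-m})$. So all vertices are infected at time $u$ with probability tending to one, provided that $\lambda\to\infty$, $u\lambda^{1-m}\to0$ and $u$ is bounded away from $0$.
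\end{itemize}

Now condition on the trajectories of the particles up to time $t$. Routes from the origin visit only finitely many sites. The jump marks and refreshes near these sites cut $[0,t)$ into finitely many intervals, on each of which the relevant clusters do not change. In the original time scale, an interval of length $a$ lasts $a/\sfv_i$.

In case (i), with probability tending to one, each of these clusters with at most $k$ particles is cured during each interval. Then every open route is $\sfC_k$-open.

In case (ii), fix a $\sfC_k$-open route. With probability tending to one, by induction over the intervals, the cluster that contains it is fully infected at the end of each interval.

Case (iii) is the same for clusters with at least two particles. For isolated particles, couple the recovery marks so that they agree with probability tending to one. In all three cases, conclude by dominated convergence.
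\end{proof}

\begin{lemma}\label{lem:super}
Let $p\in(\pperc,1)$ and $k\ge1$. If $(\sfv_i)$ is bounded and $\lambda_i^k\sfv_i\to\infty$, then $\theta(\sfP_{\lambda_i,\sfv_i},p)>0$ for all large $i$.
\end{lemma}

\begin{proof}
Here $d\ge2$. Fix $q\in(\pperc,p)$ and consider the refreshed environment of density $q$. Call a site \emph{$j$-steady} if it is occupied at time $j\delta$ and is touched by no jump mark or refresh during $(j\delta,(j+1)\delta]$. If $\delta$ is a small dyadic number and $\Lambda$ is large, the $j$-steady sites dominate supercritical site percolation.

Tile $\ZZ^d$ by boxes of side $r:=\lfloor c\delta s_0\rfloor$. Call a box \emph{good at time $j\delta$} if two conditions hold:
\begin{itemize}
\item it contains a connected set of $j$-steady sites of diameter at least $r/2$;
\item at time $j\delta$, the concentric box of side $5r$ contains exactly one occupied component of diameter at least $r/2$.
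\end{itemize}
In supercritical site percolation, a box of side comparable to $r$ has a crossing component, and no other component of diameter at least $r/2$, except with probability $e^{-cr}$ \cite{PP}. So a box is good with probability at least $1-e^{-cr}$.

Take a sequence of boxes, good at successive times $j\delta$, in which consecutive boxes are equal or adjacent. Along it there is a $\sfC_k$-open route that moves at most $s_0/8$ per unit time, if the constant in $r$ is small.

Group the boxes into space-time blocks of side $\rho$ and duration $\rho R$. All boxes of a block are good with probability tending to one as $\Lambda\to\infty$. Up to negligible errors, these events have a bounded range of dependence. By comparison with oriented percolation, such a route joins $B(r)\times\{0\}$ to time $T$ with probability at least $1/2$. By translation invariance, one starts from the origin with probability at least $cr^{-d}>\Lambda^{-K}$.

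Fix a large $\Lambda$ with $q+C\eps<p$, and repeat the proof of Lemma~\ref{lem:limits}(ii), cutting also at integer times. In each interval, use only the sites visited by the route, enlarged if necessary to a connected occupied set of $k+1$ sites. This shows that, for large $i$, the rule of Remark~\ref{rem:limit} satisfies the hypothesis of Proposition~\ref{prop:surv} at density $q$.
\end{proof}

\subsection{Low densities}

\begin{lemma}\label{lem:low}
$p_*(\sfv)>0$ for every $\sfv>0$.
\end{lemma}

\begin{proof}
Let $p$ be small, $u:=\lfloor p^{-1/(4d)}\rfloor$, and let $m$ be an integer. Outside an event of probability $Ce^{-cu}$, all routes from the origin stay in $B(u^2)$ up to time $u$, and use only particles that started in $B(2u^2)$. There are more than $m$ such particles with probability at most $(Cp^{1/2})^m$.

Suppose that there are at most $m$. In each unit of time, with probability at least $c(m,\sfv)$, they move to mutually non-adjacent sites and then all meet recovery marks before moving again. This ends every open route. Hence
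\[
\theta_u(\sfI_\sfv,p)\le(Cp^{1/2})^m+Ce^{-c(m,\sfv)u}.
\]
Take $t:=p^{-60}$ and $m:=200(2d+1)$. For small $p$, we get $\theta_t\le\theta_u\le t^{-2d-1}$ and $Ct^{-1/50}\le p/2$. By Proposition~\ref{prop:ext}, $\theta(\sfI_\sfv,p/2)=0$.
\end{proof}

\subsection{Conclusion}
For fixed $t$, the probabilities $\theta_t$ and $\theta_t^\Lambda$ are continuous in the parameters of $\sfP_{\lambda,\sfv}$, and also in the parameter of $\sfI_\sfv$ when $p<\pperc$. Indeed, the range is finite, and the marks for nearby parameters can be coupled to agree on it with high probability.

\begin{proof}[Proof of Theorems~\ref{thm:imm} and~\ref{thm:cont}]
By Proposition~\ref{prop:local}, $p_c$ is continuous on $(0,\infty)^2$ and $p_*$ is continuous on $(0,\infty)$. The function $p_*$ is non-increasing, because recovery marks have rate $1/\sfv$. It is positive by Lemma~\ref{lem:low}.

Every $\sfP_{\lambda,\sfv}$-open route is $\sfI_\sfv$-open. Hence $p_c(\lambda,\sfv)\ge p_*(\sfv)$ for all $\lambda$, which is immunity for $p<p_*(\sfv)$.

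Let $p>p_*(\sfv)$, $\lambda_i\to\infty$ and $\sfv_i\to\sfv$. If $p_*(\sfv)<\pperc$, we may decrease $p$ so that $p<\pperc$. Then Lemma~\ref{lem:limits}(iii) and Proposition~\ref{prop:local}(b) give survival for large $i$. If $p_*(\sfv)=\pperc$, use Lemma~\ref{lem:super} with $k=1$ instead. This proves that $\lambda_c(\sfv,p)<\infty$, and that $p_c$ is continuous at $\lambda=\infty$.

By \eqref{eq:fast}, $p_*(\sfv)\to0$ as $\sfv\to\infty$. Every $\sfC_1$-open route is $\sfI_\sfv$-open, so $p_*(\sfv)\le p_1$. By Lemma~\ref{lem:limits}(i) and Proposition~\ref{prop:local}(a), $p_*(\sfv)\to p_1$ as $\sfv\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
The sequence $(p_k)$ is non-decreasing, and $p_1\ge p_*(1)>0$. Let $p<q<\pperc$. Fix $t$ large enough for Proposition~\ref{prop:ext}, with $q-Ct^{-1/50}>p$. This choice does not depend on $k$. The probability $\theta_t(\sfC_k,q)$ is at most the probability that the initial cluster of the origin has more than $k$ particles. This is less than $t^{-2d-1}$ for large $k$. Hence $p_k\ge p$ for large $k$, and $p_k\to\pperc$.

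Let $p>p_k$. If the upper bound failed, there would be $\sfv_i\to0$ and $\lambda_i$ with $\lambda_i^k\sfv_i\to\infty$ for which the infection dies out. When $p_k<\pperc$, we may assume that $p<\pperc$, and this contradicts Lemma~\ref{lem:limits}(ii) and Proposition~\ref{prop:local}(b). When $p_k=\pperc$, it contradicts Lemma~\ref{lem:super}.

Let $p<p_{k+1}$. If the lower bound failed, there would be $\sfv_i\to0$ and $\lambda_i$ with $\lambda_i^k\sfv_i\to0$ for which the infection survives with positive probability. This contradicts Lemma~\ref{lem:limits}(i), applied to $\sfC_{k+1}$, and Proposition~\ref{prop:local}(a).

The assertion for $d=1$ is Proposition~\ref{prop:d1} below.
\end{proof}

\section{Proof of Theorem~\ref{thm:slow}: dimension one}

\begin{proposition}\label{prop:d1}
If $d=1$, then $p_k<1$ for every $k$.
\end{proposition}

We work with the rule $\sfC_k$ in the interchange process, and call vacant sites \emph{holes}. Let $h$ be small, and set
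\[
L_0:=\lceil h^{-60}\rceil,\qquad L_j:=100^jL_0,\qquad T_j:=2000^jL_0.
\]
Let $V_j$ be the event that an open route crosses $[0,L_j]\times[0,3T_j]$ from bottom to top. Let $H_j$ be the event that open routes cross $[0,3L_j]\times[0,T_j]$ from left to right and from right to left. Let $f_j(p):=\max\{\PP(V_j^c),\PP(H_j^c)\}$ at density $p$.

\begin{lemma}\label{lem:d1base}
$f_0(1-h)\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $a:=\lfloor h^{-1/2}\rfloor$, $\tau:=\lfloor h^{-1/4}\rfloor$, $m:=250$ and $b:=(m+1)(k+1)$. By a union bound, the following hold in $[-L_0,4L_0]\times[0,4L_0]$ with probability tending to one:
\begin{itemize}
\item at integer times, every interval of length $a$ contains at most $m$ holes;
\item no hole moves more than $10\tau$ during a time interval $[i\tau,(i+1)\tau]$.
\end{itemize}

Suppose that at some time there are at most $m$ holes between two sites $x<y$, and none within distance $b+1$ of $x$ or $y$. We claim that, with probability at least $c(k)>0$, an open route goes from $x$ to $y$ in the next unit of time.

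Number these holes from left to right. Prescribe that, one after another, the $i$th hole makes $(m+1-i)(k+1)$ jumps to the left, and that no other mark occurs within distance $b$ of these holes. When the $i$th hole starts to move, the cluster on its left has at least $(m+2-i)(k+1)$ particles. So at least $k+1$ particles remain on its left throughout. The route passes the hole by following the particle that exchanges with it at its $(k+1)$st jump. That particle lands in a cluster of at least $k+1$ particles. This proves the claim.

The claim applies at each of $\tau$ consecutive integer times, and a route can wait at a site of a large cluster by hopping. Hence, with probability tending to one, the following holds for all $i$ and all $x,y$ in the region with $|x-y|\le a/2$. If $x$ and $y$ are at distance more than $30\tau$ from all holes at time $i\tau$, an open route joins $(x,i\tau)$ to $(y,(i+1)\tau)$.

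Every interval of length $a/10$ contains a site at distance more than $40\tau$ from all holes. At the next multiple of $\tau$, such a site is still at distance more than $30\tau$ from them. Concatenating, we obtain routes that stay within distance $2a$ of a given site, and routes that move in either direction at speed at least $a/(4\tau)$. Since $a/\tau\to\infty$, both $V_0$ and $H_0$ occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d1}]
Two routes that cross each other visit a common cluster at a common time, so an open route can switch from one to the other. Consider two vertical crossings that both span the time interval of a translate of $H_j$ and lie within its spatial interval. If that translate occurs, an open route leads from either of them to the other.

Place translates of $V_j$ at the times $2iT_j$, and glue consecutive ones by translates of $H_j$. If they all lie in one column, we obtain a long vertical crossing. If the column is shifted by $\pm2L_j$ each time, we obtain a route that crosses a distance $3L_{j+1}$ within time $305T_j$. Each construction uses a bounded number of events, so it fails with probability at most $Cf_j$.

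For $V_{j+1}$, use two columns at distance $70L_j$. The two constructions depend on disjoint parts of the graphical representation and of the initial configuration, unless a strand started near them travels a distance $30L_j$ in time $3T_{j+1}$. This has probability at most $CT_j\exp(-c5^jL_0)$.

For $H_{j+1}$, use the first and the last time window of length $305T_j$ in $[0,T_{j+1}]$. At the end of the first window, start an independent process whose density is lower by $T_j^{-1/50}$, and use the basic coupling. By Lemma~\ref{lem:coup}, it is dominated in the relevant box during the second window, outside an event of probability $\exp(-T_j^c)$. Altogether,
\[
f_{j+1}\big(p+T_j^{-1/50}\big)\le Cf_j(p)^2+\exp\big(-(2^jL_0)^c\big).
\]

For small $h$ we have $\sum_jT_j^{-1/50}\le h/2$. By Lemma~\ref{lem:d1base} and induction, $f_j(1-h/2)\le1/2$ for all $j$. Thus $\theta_{3T_j}(1-h/2)\ge1/(2L_j+2)\ge c/T_j$. On the other hand, Lemma~\ref{lem:sharp} and Proposition~\ref{prop:ext} give $\theta_u(p)=O(u^{-3})$ for every $p<p_k$. Hence $p_k\le1-h/2$.
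\end{proof}

\appendix
\section{Stochastic domination for the interchange process}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:coup}]
Let the given site be the origin. Put $l:=\lfloor s^{1/(4d+8)}\rfloor$ and
\[
W_t:=\sum_{y\in A_t\setminus A_t'}\exp(-|y|_\infty/\sqrt s).
\]
Then $W_t\le Cs^{d/2}$. Tokens are never created, and their motion increases $W_t$ at a mean rate of at most $CW_t/\sqrt s$.

Tile $\ZZ^d$ by cubes of side $l$. At every time, $A_t$ is dominated by $\pi_p$ and $A_t'$ dominates $\pi_{p'}$. By Hoeffding's inequality, a given cube contains more minus tokens than plus tokens with probability at most
\[
\gamma:=2\exp\big(-(p'-p)^2l^d/2\big)\le2\exp(-cs^{1/25}).
\]
In every other cube, pair each minus token with its own plus token.

Until they become neighbours or one of them is removed, the two tokens of a pair use disjoint edges. So they move as independent random walks. By the local central limit theorem, two such walks become neighbours within time $l^2-1$ with probability at least $cl^{-d}$. They travel a distance $\sqrt s$ within time $l^2$ with much smaller probability. Hence, with probability at least $cl^{-d}$, one token of the pair is removed within time $l^2$ and within distance $\sqrt s$ of its cube.

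Each removal takes away one minus token, whose weight is then comparable to the weight of that cube. It is counted by at most two pairs. Therefore
\[
\EE W_{t+l^2}\le\big(1+Cl^2s^{-1/2}-cl^{-d}\big)\EE W_t+Cs^{d/2}\gamma.
\]
Since $l^{d+2}\le s^{1/4}$, the factor in front of $\EE W_t$ is at most $1-cl^{-d}$ for large $s$. Iterating, we get for all $t\ge s$
\[
\PP(0\in A_t\setminus A_t')\le\EE W_t\le Cs^{d/2}\big(e^{-cs^{3/4}}+l^d\gamma\big).
\]
A minus token at the origin stays there for a unit of time with probability at least $e^{-4d}$. A union bound over the integer times in $[s,2s+1]$ completes the proof.
\end{proof}

\end{document}
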